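\documentclass[10pt]{article}
\usepackage[a4paper,margin=.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ci}{\chi'_{\mathrm{irr}}}
\newcommand{\Z}{\mathbb{Z}}

\title{Decomposing bipartite graphs into four locally irregular subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is locally irregular if no two adjacent vertices have the same degree.
Lu\v{z}ar, Przyby{\l}o, and Sot\'ak showed that every connected bipartite graph other than a path of odd length decomposes into at most seven locally irregular subgraphs.
We lower this bound to four.
This settles the bipartite case of the four-color version of the Local Irregularity Conjecture.
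The three-color version remains open for bipartite graphs.
We also give a negative answer to the question of the same authors whether two subgraphs suffice, apart from cycles, when all degrees in one bipartition class are even.
In the proof of the bound, one color makes the degrees in one class even, a second has prescribed degree parities, and the last two cover what remains, which is a forest up to a few cycles.
The decomposition can be found in polynomial time.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph is \emph{locally irregular} if the two endpoints of each edge have different degrees.
An edge-coloring is locally irregular if each of its color classes forms a locally irregular graph.
We call a graph \emph{$k$-decomposable} if it has such a coloring with at most $k$ colors, and \emph{decomposable} if it is $k$-decomposable for some $k$.
The least such $k$ is the \emph{locally irregular chromatic index} $\ci(G)$.

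We study this parameter on bipartite graphs.
Our main result, Theorem~\ref{thm:main}, shows that every decomposable bipartite graph is $4$-decomposable.
Our second result, Theorem~\ref{thm:three}, shows that three colors may be needed even when all degrees are even and the graph is not a cycle.

Locally irregular colorings were introduced by Baudon, Bensmail, Przyby{\l}o, and Wo\'zniak~\cite{BBPW} in connection with the 1-2-3 Conjecture of Karo\'nski, \L{}uczak, and Thomason~\cite{KLT}.
They determined the connected graphs that are not decomposable; the bipartite ones are the paths of odd length.
Their \emph{Local Irregularity Conjecture} states that every decomposable graph is $3$-decomposable.
Sedlar and \v{S}krekovski found a non-bipartite cactus that needs four colors, and proposed the weaker conjecture that four colors always suffice~\cite{SS21}.
They later conjectured that this cactus is the only connected exception to the original statement~\cite{SS22}.

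Przyby{\l}o proved that three colors suffice for graphs of minimum degree at least $10^{10}$~\cite{Prz}.
Bensmail, Merker, and Thomassen obtained the first constant bound, $328$, for all decomposable graphs~\cite{BMT}.
Lu\v{z}ar, Przyby{\l}o, and Sot\'ak reduced it to $220$ and proved the four-color version for subcubic graphs~\cite{LPS}.
Recently, Lintzmayer, Mota, Sambinelli, and dos Santos reduced the general bound to $18$~\cite{LMSS}.

All three general bounds are obtained by reduction to bipartite graphs, and Przyby{\l}o posed the bipartite case of the conjecture as a separate problem~\cite[Problem~4.1]{Prz}.
Decomposable trees are $3$-decomposable~\cite{BBPW}.
Some trees need three colors, and Baudon, Bensmail, and Sopena showed how to recognize them in linear time~\cite{BBS}.
Two colors suffice for regular bipartite graphs of degree at least three~\cite{BBPW} and for $16$-edge-connected bipartite graphs~\cite{BMT}.
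For arbitrary decomposable bipartite graphs, the bound $10$ of~\cite{BMT} was improved in~\cite{LPS} to $7$, and to $6$ for connected graphs with an even number of edges.
These are still the best bounds recorded in~\cite{LMSS}.

Both proofs for arbitrary bipartite graphs pass through graphs in which every vertex of one bipartition class has even degree.
Lu\v{z}ar, Przyby{\l}o, and Sot\'ak proved that such graphs are $4$-decomposable.
They asked whether every connected graph of this kind, other than a cycle of length $2$ modulo~$4$, is $2$-decomposable, and expected an affirmative answer~\cite[Question~1]{LPS}.

\subsection{Notation and terminology}

Graphs are finite and simple, and colorings are edge-colorings.
The \emph{size} of a graph is its number of edges.
We write $E_G(v)$ for the set of edges of $G$ at $v$ and put $d_G(v)=|E_G(v)|$.
An edge set is identified with the spanning subgraph that it forms.
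An edge of color $i$ is \emph{conflicting} if its endpoints have the same degree in color $i$.
Thus a coloring is locally irregular exactly when it has no conflicting edge.

A \emph{leaf} is a vertex of degree one.
Attaching a \emph{pendant edge} at $v$ means adding an edge $vx$ with a new vertex $x$.
Attaching a \emph{tail} at $v$ means adding a path $vxy$ with two new vertices $x,y$.
An \emph{endblock} of a connected graph is a block in which at most one vertex is a cutvertex of the graph.

The classes of a bipartite graph are always denoted by $A$ and $B$, and subgraphs inherit them.
Following~\cite{BMT}, but with the class fixed, we call a bipartite graph \emph{balanced} if all its vertices in $A$ have even degree.
The size of a bipartite graph is the sum of its degrees over $A$.
In particular, every component of a balanced graph has even size.

\subsection{Our results}

\begin{theorem}\label{thm:main}
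Every connected bipartite graph $G$ that is not a path of odd length satisfies $\ci(G)\leq4$.
\end{theorem}

\begin{theorem}\label{thm:three}
There are infinitely many $2$-connected bipartite graphs $G$, other than cycles, in which every degree is even and $\ci(G)=3$.
\end{theorem}

Hence the largest index of a decomposable bipartite graph is three or four.
We do not decide between these values, so the three-color problem of~\cite{Prz} remains open.
Theorem~\ref{thm:three} answers the question of~\cite{LPS} in the negative.

The proof of the bound $7$ spends one color on making the size even, two on a forest whose removal leaves a balanced graph, and four on that balanced graph.
We replace the first two steps by a greedy construction that uses a single color.
This leaves a balanced graph with some pendant edges and tails attached.
In each of its components, we look for a color class with even degrees in $A$ and odd degrees in $B$ whose complement is a forest, and we color the forest with two colors.
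The prescribed parities may have an odd sum, in which case one vertex of the component has to be an exception.
We show that three colors then suffice after deleting a star at that vertex.
The size of this star can be varied enough for it to join the greedily constructed class without a conflict.

Several ingredients have earlier sources.
A class with prescribed parities and an acyclic complement was used by Pyber for decompositions into odd subgraphs~\cite{Pyber}.
Setting one vertex aside and completing by parity is a technique from the study of edge-weightings of bipartite graphs; see Thomassen, Wu, and Zhang~\cite{TWZ} and Madarasi and Szeidemann~\cite{MS}.
Our lemma on trees follows the analysis of shrubs in~\cite{BBS}.
Our lemma on unicyclic graphs combines the coloring of balanced forests in~\cite[Lemma~3.2]{BMT} with the treatment of subdivided edges in~\cite{LPS}.
The only result on locally irregular colorings that we use without proof is that every tree other than a path of odd length is $3$-decomposable~\cite{BBPW}.

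Section~\ref{sec:prelim} contains the parity lemma and the two-coloring tools.
Section~\ref{sec:balanced} treats balanced graphs with pendant edges and tails.
Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:three} proves Theorem~\ref{thm:three}.

\section{Preliminaries}\label{sec:prelim}

\subsection{A parity lemma}

We use the following standard form of the existence of $T$-joins.

\begin{lemma}\label{lem:parity}
Let $K$ be a connected graph with a spanning tree $T$, and let $p\colon V(K)\to\Z_2$ satisfy $\sum_v p(v)=0$.
There is a set $H\subseteq E(K)$ such that $E(K)\setminus H\subseteq E(T)$ and $d_H(v)\equiv p(v)\pmod 2$ for every vertex $v$.
\end{lemma}

\begin{proof}
Start with $H=E(K)\setminus E(T)$ and choose a root of $T$.
Visit the other vertices, children before parents, and add the edge from $v$ to its parent if $d_H(v)$ has the wrong parity.
At the end the root also has the right parity, since the degrees and the prescribed parities both have an even sum.
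\end{proof}

\subsection{Two-coloring tools for trees and unicyclic graphs}

A \emph{shrub} is a tree with a distinguished leaf, its \emph{root}.
The edge at the root is the \emph{root edge}, and its other endpoint is the \emph{top}.
A coloring of a shrub with two colors is \emph{admissible} if no edge other than the root edge is conflicting.
Its \emph{value} is the degree of the top in the color of the root edge.
A shrub is \emph{rigid of value $k$} if it has admissible colorings and all of them have value $k$.

\begin{lemma}\label{lem:shrub}
Every shrub has an admissible coloring.
If a shrub is rigid of value $k$, then its size is even if and only if $k=2$.
If it is rigid of value $1$, then its top has degree at most two.
\end{lemma}

\begin{proof}
We use induction on the size.
Let the top $v$ have degree $d$.
The edges other than the root edge split into $d-1$ smaller shrubs rooted at $v$, which we call branches.
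Let $n_j$ be the number of branches that are rigid of value $j$.
Call $k\in\{1,\dots,d\}$ \emph{missing} if the shrub has no admissible coloring of value $k$.

A branch that is not rigid of value $j$ has an admissible coloring of value different from $j$, and the two colors may be interchanged within it.
Hence $k$ is attained whenever the branches can be divided into two groups as follows.
The first has $k-1$ members, none rigid of value $k$; their root edges take the color of the root edge of the shrub.
The second has $d-k$ members, none rigid of value $d-k$; their root edges take the other color.
Consequently, a missing $k$ satisfies
\begin{equation}\label{eq:missing}
\begin{aligned}
 &n_k\geq1 &&\text{if } k\in\{d,d/2\},\\
 &n_k\geq d-k+1\ \text{ or }\ n_{d-k}\geq k &&\text{otherwise.}
\end{aligned}
\end{equation}

Partition $\{1,\dots,d\}$ into the singleton $\{d\}$, the singleton $\{d/2\}$ if $d$ is even, and the pairs $\{j,d-j\}$ with $1\leq j<d/2$.
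For a part $I$, put $n(I)=\sum_{j\in I}n_j$.
For the pair $I=\{j,d-j\}$, condition~\eqref{eq:missing} gives $n(I)\geq j$ if $j$ is missing, and $n(I)\geq j+1$ if $d-j$ is missing.
Thus each part $I$ contains at most $n(I)$ missing numbers.
Since there are only $d-1$ branches, some number is not missing.
This proves the first assertion.

Suppose that the shrub is rigid of value $k$.
Then $d-1$ numbers are missing, so all branches are rigid and each part $I$ contains exactly $n(I)$ missing numbers.
If $d\geq5$, then the pair $\{2,d-2\}$ contains a missing number, and the preceding bounds exclude this equality.
Hence $d\leq4$.

List the values of the branches together with $k$.
Each singleton part contributes its element exactly once.
For $d\in\{3,4\}$, consider the pair $I=\{1,d-1\}$.
If only one of its elements is missing, then $n(I)=1$, and~\eqref{eq:missing} forces $k=d-1$ and $n_{d-1}=1$.
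If both are missing, then $n(I)=2$, and~\eqref{eq:missing} forces $n_{d-1}=2$.
Up to order, the list is therefore one of
\[
 (1),\qquad (1,2),\qquad (2,2,3),\qquad (2,3,3,4).
\]
In particular, $k=1$ implies $d\leq2$.
Each list has an odd number of entries different from $2$.
By induction, the number of branches of odd size is thus odd exactly when $k=2$.
Adding the root edge gives the assertion about the size.
\end{proof}

\begin{lemma}\label{lem:tree}
A tree is $2$-decomposable if its size is even or if it has a leaf adjacent to a vertex of degree at least three.
\end{lemma}

\begin{proof}
We may assume that the tree has an edge.
Root it at a leaf, choosing one adjacent to a vertex of degree at least three if possible.
By Lemma~\ref{lem:shrub}, this shrub has an admissible coloring of value different from $1$.
In that coloring the root edge is not conflicting either.
\end{proof}

\begin{lemma}\label{lem:unicyclic}
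Let $U_0$ be a connected balanced graph with exactly one cycle $C$.
Obtain $U$ from $U_0$ by attaching at most one pendant edge at each vertex of $B$ of degree at least two, and any number of tails at vertices of $A\setminus V(C)$.
Then $U$ is $2$-decomposable unless $U=C$ and the length of $C$ is $2$ modulo~$4$.
\end{lemma}

\begin{proof}
We first describe a coloring of certain trees.
Suppose that every vertex of $A$ in a tree is a leaf or has even degree.
Suppose also that every vertex of $B$ adjacent to a leaf has degree at least three and is adjacent to at most three leaves.
At each vertex of $B$ of even degree, select an edge that does not lead to a leaf.
We require this edge to have one color and all other edges at that vertex to have the other.
At each remaining vertex, we require all edges to have the same color.
These requirements can be met by coloring outward from a root.
In the resulting \emph{standard coloring}, all non-zero color degrees in $B$ are odd.
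A vertex of $A$ either has even color degrees or is a leaf whose neighbor has degree at least three in the color of their common edge.
Hence the coloring is locally irregular.

A standard coloring extends to $t$ tails at a vertex $a\in A$ of positive even degree.
If $t\neq2$, give the tails the color absent at $a$.
If $t=2$, give them the color present at $a$, so that the degree of $a$ in that color becomes an even number at least four.

Let $U_1$ be $U$ without its tails.
Suppose first that a vertex $z\in A\cap V(C)$ has degree at least four.
Split $z$ into two vertices of even degree, each incident with one edge of $C$.
This turns $U_1$ into a tree with a standard coloring.
Extend the coloring to the tails, and then identify the two copies of $z$.
Both color degrees of $z$ are even and $z$ carries no tail, so no conflict arises.

We may now assume that every vertex of $A\cap V(C)$ has degree two.
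If $U=C$ has length divisible by four, cut it into paths of length two and color these alternately.
If $U\neq C$, some vertex of $B\cap V(C)$ has degree at least three in $U_1$.
Let $P$ be a segment of $C$ between consecutive such vertices $x$ and $y$, where $x=y$ and $P=C$ if there is only one.
Its length is even, say $2t$.
Delete the internal vertices of $P$ from $U_1$, and replace the two end edges of $P$ by pendant edges at $x$ and $y$.
Take a standard coloring of the resulting tree and extend it to the tails.
The two new edges prescribe colors for the end edges of $P$, and $x$ and $y$ have degree at least three in the respective colors.

We can cut $P$ into $t$ paths of length two, or into its two end edges and $t-1$ paths of length two.
Coloring the pieces alternately gives $t-1$ changes of color in the first case and $t$ in the second.
One of these patterns therefore matches both prescribed colors.
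Neither pattern has a conflicting edge, because the internal vertices of $P$ have degree two and a piece of length one occurs only at $x$ or $y$.
\end{proof}

\section{Balanced graphs with pendant edges and tails}\label{sec:balanced}

Throughout this section, $K$ is a connected balanced graph with at least one edge, $A$ and $B$ are its classes, and $L\subseteq B$ is a set of vertices of degree at least two in $K$.
The graph $K^+$ is obtained from $K$ by attaching one pendant edge $e_b$ at each $b\in L$ and any number of tails at each vertex of $A$.
A \emph{removable star} at $r\in B$ is a set $\Sigma\subseteq E_{K^+}(r)$ such that $K^+-\Sigma$ is $3$-decomposable.
Our aim is the following statement.

\begin{proposition}\label{prop:key}
At least one of the following holds.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} The graph $K^+$ is $3$-decomposable.
\item\label{S2} There is a removable star of size at least three at a vertex of $L$.
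\item\label{S3} There are two removable stars of different positive even sizes at the same vertex of $B\setminus L$.
\end{enumerate}
\end{proposition}

\subsection{Completion lemmas}

Put $p(v)=1$ for $v\in B\setminus L$ and $p(v)=0$ for $v\in A\cup L$.
A set $H\subseteq E(K)$ is \emph{correct at $v$} if $d_H(v)\equiv p(v)\pmod2$.
For $H,F\subseteq E(K)$, define
\[
\begin{aligned}
 H^*&=H\cup\{e_b: b\in L,\ d_H(b)>0\},\\
 F^+&=F\cup\{e_b: b\in L,\ E_K(b)\subseteq F\}\cup\{\text{the edges of all tails}\}.
\end{aligned}
\]
If $H,F,\Sigma$ partition $E(K)$ and no edge of $\Sigma$ meets $L$, then $H^*,F^+,\Sigma$ partition $E(K^+)$.
Apart from a few edges specified in each case, we give color $1$ to $H^*$ and use colors $2$ and $3$ on $F^+$.

\begin{lemma}\label{lem:completion}
Let $H,F\subseteq E(K)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $H$ is correct at $b\in B$ and $d_H(b)>0$, then $d_{H^*}(b)$ is odd.
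If also $d_H(b)\geq2$, then $d_{H^*}(b)\geq3$.
\item Every conflicting edge of the color class $H^*$ is incident with a vertex of $K$ at which $H$ is not correct.
\item Suppose that $F$ is a forest and that each of its components of odd size contains a vertex $b\in L$ with $E_K(b)\subseteq F$.
Then $F^+$ is $2$-decomposable, and it remains so if some tails are deleted.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definitions of $p$ and $H^*$.
If $H$ is correct at both endpoints of an edge of $H$, their degrees in $H^*$ therefore have different parities.
If $e_b\in H^*$ and $H$ is correct at $b$, then $e_b$ joins a leaf to a vertex of degree at least three in $H^*$.
This proves (ii).

For (iii), a component of $F^+$ that contains an edge $e_b$ has a leaf adjacent to a vertex of degree at least three.
Every other component consists of a component of $F$ of even size and some tails.
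Lemma~\ref{lem:tree} applies in both cases.
\end{proof}

Suppose that $F\subseteq E(K)$ is balanced, $r\in B$, and $F-r$ is a forest.
For a component $Q$ of $F-r$, let $n(Q)$ be the number of edges of $F$ between $r$ and $Q$.
Keep one of these edges if $n(Q)$ is odd, and keep none if $n(Q)$ is even.
The edges of $F$ at $r$ that are not kept form a \emph{spare set} of $F$ at $r$.
Its size is the even number $\sum_Q2\lfloor n(Q)/2\rfloor$.

\begin{lemma}\label{lem:spare}
Let $r\in B\setminus L$, and let $H,F$ partition $E(K)$.
Suppose that $H^*$ is locally irregular, $F$ is balanced, and $F-r$ is a forest.
If $\Sigma$ is a spare set of $F$ at $r$, then $F\setminus\Sigma$ is a forest whose components have even size.
Moreover, $K^+-\Sigma$ has a locally irregular coloring with three colors in which $H^*$ is the first color class.
\end{lemma}

\begin{proof}
In a component $Q$ of $F-r$, the vertices of $A$ of odd degree are exactly the $n(Q)$ vertices joined to $r$ in $F$.
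Hence the size of $Q$ has the parity of $n(Q)$.
In $F\setminus\Sigma$, each such component of odd size is joined to $r$ by one edge, and the others are not joined to $r$.
This proves the first assertion.
The second follows from Lemma~\ref{lem:completion}(iii).
\end{proof}

\subsection{An exceptional vertex}

We next treat a set $H$ that is correct everywhere except at one vertex, which it avoids.

\begin{lemma}\label{lem:exception}
Let $r\in B\setminus L$, and let $H,F$ partition $E(K)$.
Suppose that $d_H(r)=0$, that $H$ is correct at every other vertex, and that $F-r$ is a forest.
Then \ref{S1} or \ref{S3} holds, unless the component of $F$ containing $r$ is a cycle of length at least six with no vertex $b\in L$ satisfying $d_H(b)=0$.
\end{lemma}

\begin{proof}
The set $F$ is balanced, and $H^*$ is locally irregular by Lemma~\ref{lem:completion}(ii).
By Lemma~\ref{lem:spare}, a spare set $\Sigma$ of $F$ at $r$ is a removable star.
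If it is empty, then \ref{S1} holds, so assume that it is not.
It suffices to find a removable star at $r$ of smaller even size: this gives \ref{S1} if the new star is empty, and \ref{S3} otherwise.

Call a vertex $a\in A$ \emph{free} if $d_H(a)=0$.
Every other vertex of $A$ satisfies $d_H(a)\geq2$.

\smallskip
\noindent\textbf{Case 1.} Some component $Q$ of $F-r$ contains two neighbors $a_1,a_2$ of $r$ that are not free.

Let $C$ be the cycle formed by $ra_1$, $ra_2$, and the $a_1$--$a_2$ path in $Q$.
Put $H_1=H\cup E(C)$ and $F_1=F\setminus E(C)$.
The set $H_1$ is correct except at $r$.
In $H_1^*$, the vertex $r$ has degree two and its two neighbors have degree at least four, so $H_1^*$ is locally irregular.
The set $F_1$ is balanced, and $F_1-r$ is a forest.
The pieces into which $Q$ splits are joined to $r$ by $n(Q)-2$ edges of $F_1$ in total.
Hence a spare set of $F_1$ at $r$ is smaller than $\Sigma$, and it is removable by Lemma~\ref{lem:spare}.

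\smallskip
\noindent\textbf{Case 2.} The spare set $\Sigma$ can be chosen to contain two edges $ra_1,ra_2$ with $a_1,a_2$ free.

Take the coloring of $K^+-\Sigma$ from Lemma~\ref{lem:spare}, and give these two edges color $1$.
They form a component of that color class, so $\Sigma\setminus\{ra_1,ra_2\}$ is removable.

\smallskip
Assume from now on that neither case applies.
Each component of $F-r$ then contains at most one neighbor of $r$ that is not free.
A component with $n(Q)\geq3$ would give Case~2, and so would two components with $n(Q)=2$.
Thus exactly one component has $n(Q)=2$, and all others have $n(Q)\leq1$.
It follows that $F$ has exactly one cycle $C$, and that $C$ passes through $r$.
Of the two neighbors of $r$ on $C$, exactly one is free.
Denote the free one by $a_2$ and the other by $a_1$.
In the remaining cases, we prove \ref{S1} or reach the stated exception.

\smallskip
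\noindent\textbf{Case 3.} Some vertex $v\in A\cap V(C)$ other than $a_2$ is free or carries a tail.

Let $P$ be the $a_2$--$v$ path in $C-r$, and put $H_1=H\cup E(P)$ and $F_1=F\setminus E(P)$.
Give color $1$ to $H_1^*$ and, if $v$ is not free, also to one tail at $v$.
The set $H_1$ is correct except at $r$, $a_2$, and $v$, and no edge at $r$ has color $1$.
By Lemma~\ref{lem:completion}(i), every vertex of $B$ on $P$ has degree at least three in color $1$.
The vertex $a_2$ has degree one in this color, and so does $v$ if it is free.
If $v$ is not free, its degree in color $1$ is even and at least four.
Its neighbors in $H_1$ then have odd degree in this color, and its neighbor on the chosen tail has degree two.
Hence no edge of color $1$ is conflicting.

The set $F_1$ is a forest.
Its only vertices of odd degree in $A$ are $a_2$ and $v$, and they are joined by the rest of $C$.
Every component of $F_1$ therefore has even size, and Lemma~\ref{lem:completion}(iii) colors the remaining edges.

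\smallskip
\noindent\textbf{Case 4.} The vertex $a_2$ carries at least two tails.

Put $H_1=H\cup E(C)$, and give color $1$ to $H_1^*$ and to two tails at $a_2$.
In this color, $r$ has degree two, $a_2$ has degree four, and $a_1$ has degree at least four.
Since $H_1$ is correct except at $r$, no edge of color $1$ is conflicting.
The set $F\setminus E(C)$ is a balanced forest, so Lemma~\ref{lem:completion}(iii) colors the remaining edges.

\smallskip
\noindent\textbf{Case 5.} None of the preceding cases applies.

There is at most one tail attached to $C$, and it can only be at $a_2$.
Give color $1$ to $H^*$ and to this tail, if it exists.
Since $a_2$ is free, the tail is a component of the color class.
It remains to color $F^+$ without this tail with colors $2$ and $3$.
For the components not containing $r$, apply Lemma~\ref{lem:tree} as in the proof of Lemma~\ref{lem:completion}(iii).
For the component containing $r$, apply Lemma~\ref{lem:unicyclic}.
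It gives the required coloring unless this component is $C$ and has length $2$ modulo~$4$.
In that event $C$ is a component of $F$ of length at least six, and no edge $e_b\in F^+$ is attached to it.
This is the exception in the statement.
\end{proof}

\subsection{Selecting the exceptional vertex}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
If $|B\setminus L|$ is even, Lemma~\ref{lem:parity} gives a set $H$ that is correct everywhere and whose complement is a forest.
This forest is balanced, so \ref{S1} follows from Lemma~\ref{lem:completion}.
Assume therefore that $|B\setminus L|$ is odd.

Let $X$ be an endblock of $K$, and let $W$ be the set of vertices of $B\cap V(X)$ that are not cutvertices of $K$.
If $X$ contains a cycle, it has at least two vertices in $B$.
If $X$ is a single edge, it contains a leaf of $K$, which lies in $B$ because $K$ is balanced.
In either case $W\neq\emptyset$.
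Choose $r\in W$ by the first applicable rule:
\begin{enumerate}
\item choose a vertex of $L$;
\item choose a vertex whose degree in $K$ is not two;
\item choose any vertex.
\end{enumerate}
The graph $K-r$ is connected.

\smallskip
\noindent\textbf{Case 1.} $r\notin L$.

The sum of $p$ over $V(K-r)$ is even.
Applying Lemma~\ref{lem:parity} to $K-r$ gives a set $H$ that satisfies the hypotheses of Lemma~\ref{lem:exception} with $F=E(K)\setminus H$.
Suppose that the component of $F$ containing $r$ is a cycle $C$ of length at least six.
Then $d_K(r)=2$, so $r$ was chosen by the third rule.
Since $r$ is not a cutvertex, $C$ lies in $X$.
As $C$ has at least three vertices in $B$, it contains a vertex $b\in W\setminus\{r\}$.
The first two rules did not apply, so $b\notin L$ and $d_K(b)=2$.
Both edges at $b$ belong to $C$, which gives $d_H(b)=0$ although $H$ is correct at $b$.
This contradiction excludes the exception in Lemma~\ref{lem:exception}, so \ref{S1} or \ref{S3} holds.

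\smallskip
In the other two cases $r\in L$.
We begin by working with $L\setminus\{r\}$ and $K^+-e_r$ in place of $L$ and $K^+$.
This changes $p(r)$ to $1$ and makes the sum of $p$ even.

\smallskip
\noindent\textbf{Case 2.} $r\in L$ and $d_K(r)\geq3$.

Apply Lemma~\ref{lem:parity} to the connected graph obtained from $K$ by deleting all but one edge at $r$.
We obtain a set $H$ that is correct everywhere and has $d_H(r)=1$.
The set $F=E(K)\setminus H$ is balanced, and $F-r$ is a forest.
Let $\Sigma$ be a spare set of $F$ at $r$.
By Lemma~\ref{lem:spare}, the graph $K^+-e_r-\Sigma$ is $3$-decomposable.
If $\Sigma\neq\emptyset$, then $\Sigma\cup\{e_r\}$ gives \ref{S2}.

If $\Sigma=\emptyset$, then $F$ is a balanced forest with $d_F(r)\geq2$.
Add $e_r$ to the component of $F^+$ containing $r$.
The resulting tree has a leaf adjacent to a vertex of degree at least three, so it can be recolored with colors $2$ and $3$ by Lemma~\ref{lem:tree}.
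This gives \ref{S1}.

\smallskip
\noindent\textbf{Case 3.} $r\in L$ and $d_K(r)=2$.

Choose a spanning tree $T$ of $K$ containing both edges at $r$.
Lemma~\ref{lem:parity} gives a set $H$ that is correct everywhere, with $F=E(K)\setminus H\subseteq E(T)$.
By Lemma~\ref{lem:completion}, the graph $K^+-e_r$ has a locally irregular coloring with three colors and first class $H^*$.
Let $ra$ be the unique edge of $H$ at $r$.
If $d_H(a)\geq4$, giving $e_r$ color $1$ proves \ref{S1}.

Otherwise $d_H(a)=2$; let $ab$ be the other edge of $H$ at $a$.
We now return to the original set $L$ and graph $K^+$.
Suppose that $d_H(b)\geq2$, and put $H_1=H\setminus\{ra\}$.
This set is correct except at $a$.
In $H_1^*$, the vertex $a$ has degree one and $b$ has degree at least three, so $H_1^*$ is locally irregular.
The complement $F_1=F\cup\{ra\}$ is contained in $T$.
Its only component of odd size is the one containing $a$, and this component contains both edges of $K$ at $r\in L$.
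Lemma~\ref{lem:completion}(iii) gives \ref{S1}.

Finally, suppose that $d_H(b)=1$, so that $b\notin L$.
The set $H_2=H\setminus\{ra,ab\}$ has no edge at $b$ and is correct at every other vertex.
For its complement $F_2$, the graph $F_2-b$ is contained in $T$.
Apply Lemma~\ref{lem:exception} with $b$ as the exceptional vertex.
The component of $F_2$ containing $b$ also contains $r\in L$, and $d_{H_2}(r)=0$.
Hence the exception does not occur, and \ref{S1} or \ref{S3} holds.
\end{proof}

\section{Proof of the four-color bound}\label{sec:main}

Let $G$ be a connected bipartite graph with classes $A,B$ that is not a path of odd length.
If $G$ is a tree, then $\ci(G)\leq3$ by~\cite{BBPW}.
We may therefore assume that $G$ contains a cycle.

\subsection{Reduction to balanced components}

As long as the current graph has a leaf in $A$ whose neighbor has degree two, delete both vertices.
Let $G_0$ be the resulting graph; from now on, $A$ and $B$ denote its classes.
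It is connected and contains a cycle, so the neighbor of each of its leaves in $A$ has degree at least three.
The graph $G$ is recovered from $G_0$ by attaching tails one at a time, each at a vertex of $A$ or at the far end of an earlier tail.

Call a vertex of $A$ \emph{odd} if its degree in $G_0$ is odd.
Visit the vertices of $B$ in any order.
If the current vertex $b$ has at least three odd neighbors that have not yet been assigned, declare $b$ a \emph{center} and assign all these neighbors to it.
Let $Y$ be the set of odd vertices that are never assigned.
A center has no neighbor in $Y$, and every other vertex of $B$ has at most two.

Let $L$ consist of the vertices $b\in B$ that have exactly one neighbor in $Y$ and for which this neighbor is a leaf of $G_0$.
Denote the edge from $b$ to that leaf by $e_b$.
Define
\[
\begin{aligned}
 S_1&=\{ab: a\text{ is assigned to }b\},\\
 S_2&=\{ab\in E(G_0): a\in Y,\ b\notin L\},
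\end{aligned}
\]
and obtain $G'$ from $G_0$ by deleting $S_1$, $S_2$, and the edges $e_b$ for $b\in L$.
Each assigned vertex loses one edge, each vertex of $Y$ loses all its edges, and the other vertices of $A$ lose none.
Hence $G'$ is balanced.
A vertex $b\in L$ is not a center and loses only $e_b$, so $d_{G'}(b)\geq2$.

For each component $K$ of $G'$ with at least one edge, let $K^+$ consist of $K$, the edges $e_b$ with $b\in L\cap V(K)$, and the tails attached directly at vertices of $K$.
These graphs are pairwise vertex-disjoint, and each has the form considered in Section~\ref{sec:balanced}.

\subsection{The fourth color class}

For each $K$, fix an alternative provided by Proposition~\ref{prop:key} and choose a set $\Sigma_K$ as follows.
\begin{itemize}
\item Under \ref{S1}, put $\Sigma_K=\emptyset$.
\item Under \ref{S2}, take a removable star of size at least three at a vertex of $L$.
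\item Under \ref{S3}, let $r$ be the vertex carrying the two stars.
If $r$ has exactly one neighbor $y$ in $Y$, take one of the two stars with $|\Sigma_K|+1\neq d_{G_0}(y)$.
Otherwise take the larger star, which has at least four edges.
\end{itemize}
Put $Z=S_1\cup S_2\cup\bigcup_K\Sigma_K$.

\begin{lemma}\label{lem:fourth}
The graph $Z$ is locally irregular.
\end{lemma}

\begin{proof}
A vertex of $A\setminus Y$ is incident with at most one edge of $S_1$, no edge of $S_2$, and at most one edge of the chosen stars.
Its degree in $Z$ is therefore at most two.
Consider an edge $ab\in Z$ with $a\in A$ and $b\in B$.

If $ab\in S_1$, then $b$ is a center, so $d_Z(b)\geq3>d_Z(a)$.

If $ab\in\Sigma_K$, then $a\notin Y$ or $ab=e_b$, so $d_Z(a)\leq2$.
The star $\Sigma_K$ has at least two edges, and it has exactly two only if $b$ is also incident with an edge of $S_2$.
Again $d_Z(b)\geq3>d_Z(a)$.

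It remains to consider $ab\in S_2$.
All edges of $G_0$ at $a$ then belong to $S_2$, so $d_Z(a)=d_{G_0}(a)$ is odd.
The vertex $b$ is neither a center nor a vertex of $L$.
Hence $d_Z(b)=t+\sigma$, where $t\in\{1,2\}$ is its number of neighbors in $Y$ and $\sigma$ is the size of the star chosen at $b$, or zero if there is none.
Since $b\notin L$, the number $\sigma$ is even.
If $t=2$, the degrees of $a$ and $b$ have different parities.
If $t=1$, then $a$ is not a leaf of $G_0$, because $b\notin L$.
For $\sigma=0$, this gives $d_Z(b)=1<d_Z(a)$.
For $\sigma>0$, the choice of the star gives $d_Z(b)=\sigma+1\neq d_Z(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give each graph $K^+-\Sigma_K$ a locally irregular coloring with colors $1,2,3$, and give $Z$ color $4$.
By Lemma~\ref{lem:fourth}, this is a locally irregular coloring of $G_1=G_0\cup\bigcup_KK^+$.

The edges of $G$ outside $G_1$ form vertex-disjoint trees.
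Each is a union of tails, so it has even size, and it meets $G_1$ in a single vertex $v$.
Either $v$ is the far end of a tail of some $K^+$, or $v\in A$ is isolated in $G'$.
In the latter case, $v$ is a leaf of $G_0$ or all its edges in $G_0$ belong to $S_2$.
In every case, only one color occurs at $v$ in $G_1$.
Color the tree at $v$ with two of the other colors by Lemma~\ref{lem:tree}.
This completes a locally irregular coloring of $G$ with four colors.
\end{proof}

\subsection{Algorithmic aspects}

The proof gives a polynomial-time algorithm.
For Lemma~\ref{lem:shrub}, we work upward from the leaves and record which values each shrub attains; a value is tested by counting the rigid branches of two given values.
The remaining constructions use spanning trees, blocks, paths in forests, and one greedy pass through $B$.
For each component $K$, they require a bounded number of applications of Lemma~\ref{lem:parity} and of the two-coloring tools.
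If $G$ is a tree, the algorithm of~\cite{BBS} applies.

\section{Balanced graphs that need three colors}\label{sec:three}

Our examples belong to the family of odd multi-cacti, which Thomassen, Wu, and Zhang identified as the obstructions to distinguishing adjacent vertices of a bipartite graph with edge weights $1$ and $2$~\cite{TWZ}.
The alternation along paths that prevents such a weighting also prevents a locally irregular coloring with two colors.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
For odd $k\geq3$, let $G_k$ consist of an edge $uv$ and $k$ internally disjoint $u$--$v$ paths of length five.
This graph is bipartite and $2$-connected, it is not a cycle, and its degrees are $2$ and $k+1$.

Suppose that it has a locally irregular coloring with two colors, and let $f_1,\dots,f_5$ be the edges of one of the paths in order.
Both endpoints of $f_2$ have degree two, so $f_2$ is conflicting unless $f_1$ and $f_3$ have different colors.
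Likewise, $f_3$ and $f_5$ have different colors.
Thus $f_1$ and $f_5$ have the same color on every path.
It follows that $u$ and $v$ have equal degrees in each color, so $uv$ is conflicting.
Hence $\ci(G_k)\geq3$.

For the reverse inequality, give color $1$ to all edges at $u$.
On each path, starting from $u$, give color $2$ to the second and third edges and color $3$ to the last two.
The first class is a star with $k+1$ edges, and the second consists of disjoint paths of length two.
The third consists of $k\geq3$ paths of length two with a common endpoint.
All three classes are locally irregular.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBPW}
Olivier Baudon, Julien Bensmail, Jakub Przyby{\l}o, and Mariusz Wo\'zniak.
\newblock On decomposing regular graphs into locally irregular subgraphs.
\newblock \emph{European Journal of Combinatorics}, 49:90--104, 2015.

\bibitem{BBS}
Olivier Baudon, Julien Bensmail, and \'Eric Sopena.
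\newblock On the complexity of determining the irregular chromatic index of a graph.
\newblock \emph{Journal of Discrete Algorithms}, 30:113--127, 2015.

\bibitem{BMT}
Julien Bensmail, Martin Merker, and Carsten Thomassen.
\newblock Decomposing graphs into a constant number of locally irregular subgraphs.
\newblock \emph{European Journal of Combinatorics}, 60:124--134, 2017.

\bibitem{KLT}
Micha{\l} Karo\'nski, Tomasz {\L}uczak, and Andrew Thomason.
\newblock Edge weights and vertex colours.
\newblock \emph{Journal of Combinatorial Theory, Series B}, 91(1):151--157, 2004.

\bibitem{LMSS}
Carla Negri Lintzmayer, Guilherme Oliveira Mota, Maycon Sambinelli, and Vinicius Fernandes dos Santos.
\newblock An 18-colour bound for locally irregular decompositions, 2026.
\newblock arXiv:2609.09355.

\bibitem{LPS}
Borut Lu\v{z}ar, Jakub Przyby{\l}o, and Roman Sot\'ak.
\newblock New bounds for locally irregular chromatic index of bipartite and subcubic graphs.
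\newblock \emph{Journal of Combinatorial Optimization}, 36:1425--1438, 2018.
\newblock arXiv:1611.02341.

\bibitem{MS}
P\'eter Madarasi and M\'arton Szeidemann.
\newblock Proper edge-weightings of bipartite multigraphs, 2026.
\newblock arXiv:2611.41853.

\bibitem{Prz}
Jakub Przyby{\l}o.
\newblock On decomposing graphs of large minimum degree into locally irregular subgraphs.
\newblock \emph{The Electronic Journal of Combinatorics}, 23(2), 2016.
\newblock arXiv:1508.01129.

\bibitem{Pyber}
L\'aszl\'o Pyber.
\newblock Covering the edges of a graph by \dots
\newblock In \emph{Sets, Graphs and Numbers (Budapest, 1991)}, volume 60 of \emph{Colloquia Mathematica Societatis J\'anos Bolyai}, pages 583--610. North-Holland, 1992.

\bibitem{SS21}
Jelena Sedlar and Riste \v{S}krekovski.
\newblock Remarks on the Local Irregularity Conjecture.
\newblock \emph{Mathematics}, 9(24):3209, 2021.
\newblock arXiv:2111.08111.

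\bibitem{SS22}
Jelena Sedlar and Riste \v{S}krekovski.
\newblock Local Irregularity Conjecture vs.\ cacti, 2022.
\newblock arXiv:2207.03941.

\bibitem{TWZ}
Carsten Thomassen, Yezhou Wu, and Cun-Quan Zhang.
\newblock The $3$-flow conjecture, factors modulo $k$, and the 1-2-3-conjecture.
\newblock \emph{Journal of Combinatorial Theory, Series B}, 121:308--325, 2016.

\end{thebibliography}

\end{document}
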